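\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\begin{center}
{\Large\bf Speed of extinction in a weakly subcritical L\'evy environment for arbitrary branching mechanisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the survival probability of a continuous state branching process with finite mean in a weakly subcritical L\'evy environment. The only standing assumption on the branching mechanism is Grey's condition, without which extinction is impossible. For non-lattice environments, we prove that the classical rate $t^{-3/2}e^{\Phi(\gamma)t}$ holds if and only if the branching measure has a finite $x\log^2x$ moment. Cardona-Tob\'on and Pardo \cite{CP} had obtained this rate for regularly varying mechanisms that dominate a stable one. We also determine what happens when the moment is infinite. Near the threshold we find an exact equivalent, with an exponent that depends on the mechanism. For every mechanism, we compute the survival probability up to a polynomial factor by a one-dimensional variational formula, which exhibits stretched exponential corrections.
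\end{abstract}

\section{Introduction and main results}

Continuous state branching processes in a L\'evy environment (CBLEs) were constructed by He et al.\ \cite{HLX} and by Palau and Pardo \cite{PP18}. Given the environment, the mean of such a process is proportional to $e^{\xi_t}$, where $\xi$ is a L\'evy process. The CBLE is \emph{weakly subcritical} when the Laplace exponent $\Phi$ of $\xi$ attains its minimum at a point $\gamma\in(0,1)$. This paper concerns the decay of the survival probability in that regime.

For stable branching mechanisms the question reduces to one on exponential functionals of $\xi$. The rate $t^{-3/2}e^{\Phi(\gamma)t}$ was found in this way by B\"oinghoff and Hutzenthaler \cite{BH} and Palau and Pardo \cite{PP17} for Brownian environments, by Bansaye et al.\ \cite{BPS13} for environments of bounded variation, and by Li and Xu \cite{LX} and Palau et al.\ \cite{PPS} for general ones. Recently, Li et al.\ \cite{LZZ} computed the Yaglom limit for stable mechanisms in a Brownian environment and showed that it does not depend on the initial state.

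For other mechanisms, the critical regime was treated by Bansaye et al.\ \cite{BPS21}, and the strongly and intermediate subcritical regimes by Cardona-Tob\'on and Pardo \cite{CP2}. In the weakly subcritical regime, the best result known to us is the main theorem of Cardona-Tob\'on and Pardo \cite{CP}, who adapt the discrete-time approach of Afanasyev et al.\ \cite{ABKV}. They obtain the rate $t^{-3/2}e^{\Phi(\gamma)t}$ under two assumptions on the non-linear part $\psi_0$ of the mechanism: it is regularly varying at $0$ with an index $1+\beta>1$, and $\psi_0(\lambda)\ge C\lambda^{1+\beta}$ for all $\lambda$. These exclude, for instance, the tempered stable mechanism $(1+\lambda)^{3/2}-1-\frac32\lambda$. The authors of \cite{CP} expected an $x\log^2x$ moment to suffice for the conditional limit theorem in which they use regular variation.

We remove both assumptions. We show that the $x\log^2x$ moment is necessary and sufficient for the classical rate, and we find the speed of extinction when it is infinite. Our method does not use the fluctuation theory of $\xi$. We write survival as non-explosion of a one-dimensional equation driven by $\xi$, and study this equation and its time reversal with Lyapunov functions.

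\subsection{Main results}

Let $\varrho\ge0$, let $\mu$ be a measure on $(0,\infty)$ with $\int(x\wedge x^2)\mu(\dd x)<\infty$, and consider the branching mechanism
\[
\psi(\lambda)=\psi'(0+)\lambda+\psi_0(\lambda),\qquad
\psi_0(\lambda)=\varrho^2\lambda^2+\int_{(0,\infty)}(e^{-\lambda x}-1+\lambda x)\mu(\dd x).
\]
Under $\PP_z$, the CBLE $Z$ is the non-negative strong solution of
\[
Z_t=z-\psi'(0+)\!\int_0^t\! Z_s\dd s+\int_0^t\!\sqrt{2\varrho^2Z_s}\,\dd B_s+\int_0^t\!\!\int_0^\infty\!\!\int_0^{Z_{s-}}\!\!x\widetilde N(\dd s,\dd x,\dd u)+\int_0^t\!Z_{s-}\dd S_s.
\]
Here $B$ is a Brownian motion, $\widetilde N$ is a compensated Poisson measure with intensity $\dd s\,\mu(\dd x)\dd u$, $S$ is a L\'evy process with jumps larger than $-1$, and the three are independent. The L\'evy process $\xi$ is defined by requiring that $e^{\xi_t+\psi'(0+)t}$ be the stochastic exponential of $S$.

We use only one fact about $Z$, see \cite[Theorem 3.4]{HLX} or \cite[Proposition 2]{PP18}. For $\lambda>0$,
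\begin{equation}\label{lap}
\EE_z\big[e^{-\lambda Z_t}\,\big|\,\xi\big]=e^{-zu_t(\lambda)},
\end{equation}
where $u_t(\lambda)=v(0)$ and $v$ is the positive solution on $[0,t]$ of
\begin{equation}\label{bde}
v'(s)=e^{\xi_s}\psi_0\big(v(s)e^{-\xi_s}\big),\qquad v(t)=\lambda e^{\xi_t}.
\end{equation}
We put $u_t(\infty)=\lim_{\lambda\uparrow\infty}u_t(\lambda)$, and for $\lambda=\infty$ we read $1-e^{-\lambda Z_t}$ as $\mathbf 1_{\{Z_t>0\}}$.

Write $\Phi(\theta)=\log\EE[e^{\theta\xi_1}]$. Throughout, we assume that $Z$ is weakly subcritical, in the sense that for some $0<\gamma<\vartheta<1$,
\begin{equation}\label{H1}\tag{\textbf{H1}}
\Phi(\vartheta)<\infty,\qquad\Phi'(\gamma)=0,\qquad\sigma^2:=\Phi''(\gamma)>0.
\end{equation}
This is weaker than the moment assumption of \cite{CP}, where $\Phi$ is finite beyond $1$. We also assume throughout Grey's condition
\begin{equation}\label{H2}\tag{\textbf{H2}}
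\int_1^\infty\frac{\dd\lambda}{\psi_0(\lambda)}<\infty,
\end{equation}
which is necessary for $Z$ to reach $0$, see \cite[Theorem 4.1]{HLX}. For exact equivalents we need, as in \cite{LX}, a non-lattice environment:
\begin{equation}\label{H3}\tag{\textbf{H3}}
\big|\EE[e^{\mathrm iu\xi_1}]\big|<1\qquad\text{for all }u\ne0.
\end{equation}

The mechanism enters our results through the decreasing function
\begin{equation}\label{defg}
g(y)=e^y\psi_0(e^{-y}),\qquad y\in\RR.
\end{equation}
Let $h$ be the function which vanishes on $(-\infty,0]$ and solves on $[0,\infty)$
\begin{equation}\label{defh}
\frac{\sigma^2}2h''=\gamma gh,\qquad h(0)=0,\quad h'(0)=1.
\end{equation}

\begin{theorem}\label{thm:exact}
Assume \eqref{H1}--\eqref{H3} and that $y^2g(y)\to c\in[0,\infty)$ as $y\to\infty$. Put
\[
\alpha=\frac12+\sqrt{\frac14+\frac{2\gamma c}{\sigma^2}},\qquad c_\alpha=\frac{2^{1/2-\alpha}}{\Gamma(\alpha+1/2)}.
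\]
Then $h$ is regularly varying at $\infty$ with index $\alpha$. For $z>0$ and $\lambda\in(0,\infty]$, the limits
\[
V(z)=\lim_{t\to\infty}e^{-\Phi(\gamma)t}\EE_z\big[Z_t^\gamma h(\log Z_t)\big],\qquad
\hV(\lambda)=\lim_{t\to\infty}e^{-\Phi(\gamma)t}\EE\big[u_t(\lambda)^\gamma h(-\log u_t(\lambda))\big]
\]
exist in $(0,\infty)$, and as $t\to\infty$,
\begin{equation}\label{exact}
\EE_z\big[1-e^{-\lambda Z_t}\big]\sim\frac{c_\alpha\Gamma(1-\gamma)}{\gamma}\,V(z)\hV(\lambda)\,\frac{e^{\Phi(\gamma)t}}{\sigma\sqrt t\;h(\sigma\sqrt t)^2}.
\end{equation}
For $\lambda=\infty$ this is an equivalent of $\PP_z(Z_t>0)$. Moreover, $\PP_z(Z_t\in\cdot\,|\,Z_t>0)$ converges weakly to a law on $(0,\infty)$ which does not depend on $z$ and has Laplace transform $1-\hV(\lambda)/\hV(\infty)$.
\end{theorem}

Our second result gives the exact range of validity of the rate found in \cite{CP}. It makes no assumption on $g$.

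\begin{theorem}\label{thm:iff}
Assume \eqref{H1}--\eqref{H3} and let $z>0$. The limit
\[
\mathfrak B(z)=\lim_{t\to\infty}t^{3/2}e^{-\Phi(\gamma)t}\,\PP_z(Z_t>0)
\]
exists and is finite. It is positive if and only if
\begin{equation}\label{xlog}
\int_{(1,\infty)}x\log^2x\,\mu(\dd x)<\infty.
\end{equation}
In that case,
\[
\mathfrak B(z)=\sqrt{\frac2\pi}\,\frac{\Gamma(1-\gamma)}{\gamma\sigma^3}\lim_{t\to\infty}e^{-2\Phi(\gamma)t}\,\EE_z\big[Z_t^\gamma\log^+Z_t\big]\,\EE\Big[u_t(\infty)^\gamma\log^+\frac1{u_t(\infty)}\Big].
\]
\end{theorem}

Our third result gives the speed of extinction for every mechanism. Put $r_0=-\Phi(\gamma)>0$ and
\begin{align*}
\cA(r)&=\mathrm{Leb}\big\{(y,\theta)\in(0,\infty)\times(0,\vartheta):\ \theta g(y)-\Phi(\theta)>r\big\},\\
J(t)&=\inf_{r>r_0}\big\{rt+\cA(r)\big\}.
\end{align*}
Since $g(\infty)=0$, the area $\cA(r)$ is finite for $r>r_0$. Hence $J(t)=r_0t+o(t)$.

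\begin{theorem}\label{thm:all}
Assume only \eqref{H1} and \eqref{H2}, and let $z>0$. There is a constant $C$ such that for all large $t$,
\[
t^{-C}e^{-J(t)}\le\PP_z(Z_t>0)\le Ct\,e^{-J(t)}.
\]
\end{theorem}

For branching measures with logarithmic tails, the weakly subcritical regime therefore splits into three.

\begin{corollary}\label{cor}
Assume \eqref{H1}--\eqref{H3} and that $\int_{(x,\infty)}u\,\mu(\dd u)\sim c(\log x)^{-a}$ as $x\to\infty$, where $a,c>0$. Let $P(t)=e^{-\Phi(\gamma)t}\PP_z(Z_t>0)$.
\begin{enumerate}
\item[(i)] If $a>2$, then $P(t)\sim\mathfrak B(z)t^{-3/2}$ with $\mathfrak B(z)>0$.
\item[(ii)] If $a=2$, then $P$ is regularly varying with index $-1-\sqrt{1/4+2\gamma c/\sigma^2}$.
\item[(iii)] If $a<2$, then
\[
\log P(t)\sim-\frac{2+a}{2-a}\,(\gamma c)^{\frac2{2+a}}\left(\frac{\sqrt{2\pi}\,\Gamma(1/a+1/2)}{\sigma\,\Gamma(1/a)}\right)^{\frac{2a}{2+a}}t^{\frac{2-a}{2+a}}.
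\]
\end{enumerate}
\end{corollary}

\noindent\textbf{Comments on the results.}
All three cases of Corollary \ref{cor} occur, since \eqref{H2} holds whenever $\varrho>0$. The range $1<a\le2$ shows that the usual $x\log x$ condition does not give the classical rate. Outside the setting of Theorem \ref{thm:exact}, we do not identify the polynomial factor in Theorem \ref{thm:all}.

Condition \eqref{H3} is not listed in \cite{CP}, where compound Poisson environments are excluded instead. It is, however, assumed in the estimate of Hirano \cite{Hi} on $\PP(\inf_{s\le t}\xi_s>-x)$ which is used there; see also \cite{LX}. That estimate fails for a Poisson process minus a drift, since the probability is then constant on time intervals of fixed length. We use \eqref{H3} only in \eqref{stone}. For lattice environments, the factor $1/\gamma$ in that formula is replaced by a factor lying between two positive constants, and the same proof gives \eqref{exact} up to bounded factors. So \eqref{xlog} remains the criterion for the order of magnitude $t^{-3/2}e^{\Phi(\gamma)t}$.

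Several of our tools come from elsewhere. Lemma \ref{lem:dual} combines Laplace duality with the duality of Siegmund \cite{Si}, as Foucart and Vidmar \cite{FV} do for branching processes with collisions. Harmonic functions are built from Lyapunov functions in the manner of Denisov et al.\ \cite{DKW}, and the moment argument in Lemma \ref{lem:int} goes back to Lamperti \cite{La}. The passage from integral to local asymptotics follows an idea of Denisov and Wachtel \cite{DW}. Finally, $\cA$ is a tunnelling action of WKB type, and Corollary \ref{cor} parallels the behaviour of heat kernels of Schr\"odinger operators with inverse square \cite{IKO} and more slowly decaying \cite{CW} potentials.

\section{Proofs}

The letter $C$ denotes finite positive constants which may change from line to line.

\subsection{Preliminaries on two dual equations}

Let $g:\RR\to(0,\infty)$ be any locally Lipschitz, non-increasing function. We call $g$ \emph{admissible} if moreover $g(\infty)=0$ and $\int_{-\infty}^0\dd y/g(y)<\infty$. By \eqref{H2}, the function \eqref{defg} is admissible, and it is strictly decreasing. Consider
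\begin{equation}\label{flows}
W^w_t=w+\xi_t-\int_0^tg(W^w_s)\dd s,\qquad\hW^y_t=y-\xi_t+\int_0^tg(\hW^y_s)\dd s.
\end{equation}
These are ordinary differential equations for $W-\xi$ and $\hW+\xi$, which we solve path by path. We have $W^w\le w+\xi$, so $W$ can explode only to $-\infty$. We call $\zeta$ its explosion time and set $W_t=-\infty$ for $t\ge\zeta$. Since $\hW^y\ge y-\xi$, the process $\hW$ does not explode. Both processes are strong Markov and are strictly increasing in the starting point while finite. Also, $W$ decreases when $g$ increases.

Put $\hW_t^{-\infty}=\lim_{y\downarrow-\infty}\hW_t^y$ and
\[
p_t(w,y)=\PP(W_t^w>y),\qquad w\in\RR,\ y\in[-\infty,\infty),
\]
with $p_t(-\infty,\cdot)=0$. Let $\mathbf e$ be an independent standard exponential variable and let $\nu_z$ be the law of $\log(z/\mathbf e)$. Note that $\int e^{\theta w}\nu_z(\dd w)=z^\theta\Gamma(1-\theta)$ for $\theta<1$.

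\begin{lemma}\label{lem:dual}
(i) We have $p_t(w,y)=\PP(\hW_t^y<w)$.

(ii) If $g$ is admissible, there is a constant $C_0$ such that $\hW_1^y\ge-C_0-\sup_{s\le1}(\xi_1-\xi_s)$ for all $y\in[-\infty,\infty)$. In particular, $\EE[\exp(-\vartheta\hW_1^{-\infty})]<\infty$.

(iii) Let $g$ be given by \eqref{defg}, let $\lambda\in(0,\infty]$ and $y=-\log\lambda$. Then $-\log u_t(\lambda)$ has the law of $\hW^y_t$, and
\begin{equation}\label{rep}
\EE_z\big[1-e^{-\lambda Z_t}\big]=\int p_t(w,y)\,\nu_z(\dd w).
\end{equation}
\end{lemma}

\begin{proof}
By monotone limits it is enough to treat finite $y$.

(i) Let $\widetilde W$ solve the second equation in \eqref{flows} with $\xi$ replaced by $(\xi_t-\xi_{(t-s)-})_{s\le t}$, which has the same law. Then $X_s=\widetilde W_{(t-s)-}$ solves the first equation on $[0,t]$, with $X_0=\widetilde W_t$ and $X_t=y$ almost surely. Solutions are strictly ordered, so $W_t^w>y$ if and only if $w>\widetilde W_t$.

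(ii) Let $M=\sup_{s\le1}(\xi_1-\xi_s)$ and $x_s=\hW_s^y+M-(\xi_1-\xi_s)\ge\hW_s^y$. Then $x_s'=g(\hW^y_s)\ge g(x_s)$, so $\int_{-\infty}^{x_1}\dd x/g(x)\ge1$. Hence $\hW_1^y+M=x_1\ge-C_0$. The variable $M$ has the law of $\sup_{s\le1}\xi_s$, and $\EE[e^{\vartheta M}]<\infty$ by Doob's $L^2$ inequality for the martingale $e^{\vartheta\xi_s/2-s\Phi(\vartheta/2)}$.

(iii) By \eqref{bde}, $\xi_s-\log v(s)$ solves the first equation in \eqref{flows} and equals $y$ at time $t$. It is therefore the process $X$ above, and $-\log u_t(\lambda)=\widetilde W_t$. By \eqref{lap}, the left side of \eqref{rep} is $\PP(\mathbf e<zu_t(\lambda))=\PP(\hW_t^y<\log(z/\mathbf e))$. Now apply (i).
\end{proof}

The Markov property, part (i) and monotonicity give
\begin{equation}\label{CK}
p_{s+u}(w,y)=\EE[p_s(W_u^w,y)]=\EE[p_s(w,\hW_u^y)],\qquad p_{s+u}(w,y)\ge p_u(w,x)p_s(x,y).
\end{equation}
When $y=-\infty$ we use the second identity only for admissible $g$ and $u\ge1$.

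\subsection{Proof of Theorem \ref{thm:exact}}

In this subsection we assume \eqref{H3}. We let $g$ be any admissible function with $y^2g(y)\to c<\infty$, and define $h$ by \eqref{defh}. This generality is needed for Theorem \ref{thm:iff}. Write $\sigma_t=\sigma\sqrt t$.

The function $U=yh'/h$ is at least $1$ by convexity, and
\[
yU'=U-U^2+2\gamma\sigma^{-2}y^2g=-(U-\alpha)(U+\alpha-1)+o(1).
\]
Hence $U(y)\to\alpha$, and $h$ is regularly varying with index $\alpha$.

Let $\PP^{(\theta)}$ be the Esscher transform, with density $e^{\theta\xi_t-\Phi(\theta)t}$ up to time $t$. Under $\PP^{(\gamma)}$, the variable $\xi_1$ is centred, has variance $\sigma^2$, and has exponential moments on both sides. Define two sub-Markov semigroups on $\RR$ by
\begin{align*}
K_tf(w)&=e^{-\Phi(\gamma)t}\EE\big[e^{\gamma(W_t^w-w)}f(W_t^w);t<\zeta\big]=\EE^{(\gamma)}\big[e^{-\gamma\int_0^tg(W^w_s)\dd s}f(W_t^w);t<\zeta\big],\\
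\hK_tf(y)&=e^{-\Phi(\gamma)t}\EE\big[e^{-\gamma(\hW_t^y-y)}f(\hW_t^y)\big]=\EE^{(\gamma)}\big[e^{-\gamma\int_0^tg(\hW^y_s)\dd s}f(\hW_t^y)\big].
\end{align*}
We write $Q$ for either of them. Since $\int_0^\infty Q_s(\gamma g)\dd s\le1$, we have
\begin{equation}\label{green}
\int_0^\infty Q_s\big(x,(-\infty,R]\big)\dd s\le\frac1{\gamma g(R)},\qquad x,R\in\RR.
\end{equation}
We also put
\[
k_s(w,y)=e^{-\Phi(\gamma)s+\gamma(y-w)}p_s(w,y),\qquad k_s^0(x)=\EE^{(\gamma)}\big[e^{-\gamma(\xi_s-x)};\xi_s>x\big].
\]
From $W^w\le w+\xi$ we get $k_s(w,y)\le k^0_s(y-w)$.

Let $\varphi_\epsilon$ be the centred normal density with variance $\epsilon$. Stone's local limit theorem \cite{St} states that, for each $b>0$,
\[
\sigma_s\PP^{(\gamma)}(x<\xi_s\le x+b)=b\,\varphi_1(x/\sigma_s)+o(1)
\]
uniformly in $x$, as $s\to\infty$ along the integers. It extends to real $s$ by conditioning on $\xi_s-\xi_{\lfloor s\rfloor}$. Approximating $e^{-\gamma x}$ by step functions, we obtain
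\begin{equation}\label{stone}
\sigma_sk_s^0(x)=\gamma^{-1}\varphi_1(x/\sigma_s)+o(1)\qquad\text{uniformly in }x.
\end{equation}
In particular $k_s^0\le Cs^{-1/2}$.

\begin{lemma}\label{lem:small}
There is a constant $C$ such that for all $\delta>0$,
\[
\limsup_{t\to\infty}\ \sup_{x\in\RR}Q_{t/2}\big(x,(-\infty,\delta\sigma_t]\big)\le C\delta.
\]
\end{lemma}

\begin{proof}
Both $K_s(w,(y,y+1])$ and $\hK_s(y,[w-1,w))$ are at most $e^\gamma k_s(w,y)\le Cs^{-1/2}$. This controls the interval $[-\delta\sigma_t,\delta\sigma_t]$. It remains to show that $Q_s(x,(-\infty,-R])\to0$ as $R\to\infty$, uniformly in $x$ and $s\ge1$. For $\hK$, apply Lemma \ref{lem:dual}(ii) on the time interval $[s-1,s]$. For $K$, use Lemma \ref{lem:dual}(i), (ii) and $\hW_s\ge\hW_1-(\xi_s-\xi_1)$ to get
\[
K_s(w,(-\infty,-R])\le e^{-\gamma R-\Phi(\gamma)s-\gamma w}\PP(\hW_s^{-\infty}<w)\le e^{-\gamma R-\Phi(\gamma)s}\EE\big[e^{-\gamma\hW_s^{-\infty}}\big]\le Ce^{-\gamma R}.\qedhere
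\]
\end{proof}

Let $\mathcal D$ be the set of $C^2$ functions $f$ which vanish on $(-\infty,0]$ and are such that $f,f',f''$ grow at most polynomially. Apply Taylor's formula with integral remainder to the jump part of the generator of $\pm\xi$ under $\PP^{(\gamma)}$. It shows that this generator is $f\mapsto\frac{\sigma^2}2\int f''(\cdot+x)\kappa(\dd x)$, for a probability measure $\kappa$ with exponentially decaying tails. It\^o's formula then gives, for $f\in\mathcal D$,
\begin{equation}\label{dynkin}
Q_tf=f+\int_0^tQ_s\cL f\,\dd s,\qquad\cL f=\frac{\sigma^2}2\int f''(\cdot+x)\kappa(\dd x)\mp gf'-\gamma gf,
\end{equation}
with the upper sign for $K$. Indeed, up to time $t$ the positive parts of $W^x$ and $\hW^x$ are at most $|x|+g(0)t+2\sup_{s\le t}|\xi_s|$, which has all moments. To deal with explosion, stop $W$ when it goes below $-n$, where $f$ vanishes, and let $n\to\infty$.

The function $\cL f$ is bounded on every half-line $(-\infty,R]$. As $y\to\infty$, the part $|x|>y^{1/4}$ of the integral in $\cL f(y)$ decays faster than any power of $y$.

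Fix a non-negative $f_0\in\mathcal D$ which vanishes on $(-\infty,1/2]$ and equals $h$ on $[1,\infty)$. Put $f_\beta(y)=y^\beta f_0(y)$. Since $yh'/h\to\alpha$ and $y^2h''/h\to\alpha(\alpha-1)$,
\begin{equation}\label{power}
\cL f_\beta(y)=\Big(\frac{\sigma^2}2\beta(\beta+2\alpha-1)+o(1)\Big)y^{\beta-2}h(y),\qquad y\to\infty.
\end{equation}

\begin{lemma}\label{lem:harm}
There is a non-negative $\phi\in\mathcal D$, with $\phi(y)\sim y^{-1/2}h(y)$, such that $|Q_tf_0-f_0|\le\phi+C$ for all $t$. The pointwise limits $H=\lim K_tf_0$ and $\hH=\lim\hK_tf_0$ exist, are non-negative, and are equivalent to $h$ at $+\infty$. Moreover, $\hH=\hK_t\hH>0$ on $\RR$.
\end{lemma}

\begin{proof}
For large $y$ let $e_j(y)=g(y-jy^{1/4})-g(y+jy^{1/4})\ge0$. For $|x|\le y^{1/4}$ we have
\[
|(gh)(y+x)-(gh)(y)|\le Ch(y)\big(e_1(y)+|x|y^{-3}\big).
\]
Also $gh'=O(hy^{-3})$. So \eqref{defh} gives, for large $y$,
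\begin{equation}\label{err}
|\cL f_0(y)|\le C_1h(y)\big(e_1(y)+y^{-3}\big).
\end{equation}

We now build a function which absorbs the term $e_1$. With $b=3(2R)^{1/4}$, the monotonicity of $g$ gives $\int_R^{2R}e_3\le2bg(R-b)=O(R^{-7/4})$. Hence $\chi(y)=\int_y^\infty(x-y)e_3(x)\dd x$ satisfies
\[
\chi=O(y^{-3/4}),\qquad\chi'=O(y^{-7/4}),\qquad(h\chi)''=he_3+O(hy^{-11/4}).
\]
Let $\phi\in\mathcal D$ be non-negative and equal to $f_{-1/2}-4C_1\sigma^{-2}h\chi$ for large $y$. If $y$ is large and $|x|\le y^{1/4}$, then $e_3(y+x)\ge e_1(y)$, and $h(y+x)/h(y)$ is close to $1$. Together with \eqref{power} and $\alpha\ge1$, this gives
\[
\cL\phi(y)\le-\Big(\frac{\sigma^2}8+o(1)\Big)y^{-5/2}h(y)-C_1h(y)e_1(y).
\]
By \eqref{err}, there is $R$ such that $|\cL f_0|\le-\cL\phi+C\mathbf 1_{(-\infty,R]}$ on $\RR$. Now \eqref{dynkin} and \eqref{green} yield
\[
\int_0^\infty Q_s|\cL f_0|\,\dd s\le\phi+C.
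\]
With \eqref{dynkin} for $f_0$, this proves the bound, the convergence and the equivalents. Dominated convergence gives $\hH=\hK_t\hH$. Finally $\hW^y_t\ge y-\xi_t$, so by the central limit theorem $\hK_t(y,\cdot)$ charges any given right half-line once $t$ is large. Hence $\hH(y)>0$.
\end{proof}

\begin{lemma}\label{lem:int}
Let $m$ be a finite measure on $\RR$ such that $\int_0^\infty x^nm(\dd x)<\infty$ for all $n$ and $m(H)>0$. Then, weakly as $t\to\infty$,
\[
h(\sigma_t)\,mK_t(\sigma_t\,\dd x)\longrightarrow m(H)\,c_\alpha x^\alpha e^{-x^2/2}\mathbf 1_{\{x>0\}}\dd x.
\]
The same holds with $(\hK,\hH)$ in place of $(K,H)$.
\end{lemma}

\begin{proof}
The two cases are identical. By Lemma \ref{lem:harm}, $mK_tf_0\to m(H)$. By \eqref{power}, for $n\ge1$ and $\epsilon>0$ there are $C$ and $R$ such that
\[
\big|\cL f_{2n}-\sigma^2n(2n+2\alpha-1)f_{2n-2}\big|\le\epsilon f_{2n-2}+C\mathbf 1_{(-\infty,R]}.
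\]
So \eqref{dynkin}, \eqref{green} and induction on $n$ give
\[
mK_tf_{2n}\sim m(H)\,\sigma_t^{2n}\prod_{j=1}^n(2j+2\alpha-1).
\]
These products are the moments of the chi-square law with $2\alpha+1$ degrees of freedom, which is determined by its moments. Therefore $f_0(\sigma_tx)\,mK_t(\sigma_t\dd x)$ converges weakly to $m(H)c_\alpha x^{2\alpha}e^{-x^2/2}\mathbf 1_{\{x>0\}}\dd x$. For every $\delta>0$, we have $h(\sigma_t)/h(\sigma_tx)\to x^{-\alpha}$ uniformly on $[\delta,\infty)$. So the stated convergence holds on $(\delta,\infty)$.

It remains to control the mass of $(-\infty,\delta]$. Let $\Sigma(t)=h(\sigma_t)mK_t(\RR)$. By Lemma \ref{lem:small}, there is a constant $C_2$, independent of $\delta$, such that for large $t$,
\begin{equation}\label{boot}
h(\sigma_t)\,mK_t\big((-\infty,\delta\sigma_t]\big)\le C_2\delta\,\Sigma(t/2).
\end{equation}
Taking $\delta=1/(2C_2)$ gives $\Sigma(t)\le\Sigma(t/2)/2+C$ for large $t$, so $\Sigma$ is bounded. Letting $t\to\infty$ and then $\delta\to0$ in \eqref{boot} completes the proof.
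\end{proof}

For $z>0$ and $y\in[-\infty,\infty)$, define
\[
m_z(\dd w)=e^{\gamma w}\nu_z(\dd w),\qquad\widehat m_y(\dd x)=e^{-\Phi(\gamma)-\gamma x}\,\PP(\hW_1^y\in\dd x).
\]
These measures satisfy the hypotheses of Lemma \ref{lem:int}, for $K$ and $\hK$ respectively. This follows from $\gamma<1$, the full support of $\nu_z$, Lemma \ref{lem:dual}(ii) and Lemma \ref{lem:harm}.

\begin{proposition}\label{prop:local}
As $t\to\infty$,
\[
I_t:=\sigma_th(\sigma_t)^2e^{-\Phi(\gamma)t}\int p_t(w,y)\nu_z(\dd w)\longrightarrow\frac{c_\alpha}\gamma\,m_z(H)\,\widehat m_y(\hH).
\]
\end{proposition}

\begin{proof}
Fix $\epsilon\in(0,1/2)$ and put $s=\epsilon t$ and $u=(t-s-1)/2$. By \eqref{CK},
\[
I_t=\iint M_t(\dd x)\,\sigma_tk_s(\sigma_tx,\sigma_tx')\,\widehat M_t(\dd x'),
\]
where $M_t(\dd x)=h(\sigma_t)m_zK_u(\sigma_t\dd x)$ and $\widehat M_t(\dd x)=h(\sigma_t)\widehat m_y\hK_u(\sigma_t\dd x)$. By Lemma \ref{lem:int}, these measures converge weakly to $m_z(H)F_\epsilon(x)\dd x$ and $\widehat m_y(\hH)F_\epsilon(x)\dd x$, where
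\[
F_\epsilon(x)=c_\alpha\Big(\frac2{1-\epsilon}\Big)^{\alpha+1/2}x^\alpha e^{-x^2/(1-\epsilon)}\mathbf 1_{\{x>0\}}.
\]
By \eqref{stone}, $\sigma_tk_s^0(\sigma_tx)\to\gamma^{-1}\varphi_\epsilon(x)$ uniformly. Writing $\Pi=m_z(H)\widehat m_y(\hH)$, we get
\[
\limsup_{t\to\infty}I_t\le\frac\Pi\gamma\iint F_\epsilon(x)\varphi_\epsilon(x'-x)F_\epsilon(x')\,\dd x\,\dd x'.
\]
As $\epsilon\to0$, the double integral tends to $\int F_0^2=c_\alpha$.

For the lower bound, fix $\delta>0$ and put $R=\delta\sigma_t$ and $\Delta=sg(R)$. Then $\Delta\to c\epsilon/(\delta\sigma)^2$, so $\Delta\le R$ for large $t$. Let $w,w'>3R$. If $w+\xi$ stays above $2R$ on $[0,s]$, then $W^w$ stays above $R$ and $W_s^w\ge w+\xi_s-\Delta$. If instead $w+\xi$ visits $(-\infty,2R]$ and ends above $w'+\Delta$, then
\[
\sup_{v\le s/2}|\xi_v|\ge R\qquad\text{or}\qquad\sup_{s/2\le v\le s}|\xi_s-\xi_v|\ge R.
\]
By Kolmogorov's inequality, each of these two events has $\PP^{(\gamma)}$-probability at most $\epsilon/\delta^2$. Each depends only on the increments over one half of $[0,s]$, and on the other half we can use $k^0_{s/2}\le Cs^{-1/2}$. Hence
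\[
\sigma_tk_s(w,w')\ge e^{-\gamma\Delta}\sigma_tk_s^0(w'+\Delta-w)-C\sqrt\epsilon/\delta^2.
\]
It follows that
\[
\liminf_{t\to\infty}I_t\ge e^{-C\epsilon/\delta^2}\,\frac\Pi\gamma\int_{3\delta}^\infty\!\!\int_{3\delta}^\infty F_\epsilon(x)\varphi_\epsilon(x'-x)F_\epsilon(x')\,\dd x\,\dd x'-\frac{C\sqrt\epsilon}{\delta^2}.
\]
Let $\epsilon\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Take $g$ as in \eqref{defg} and $y=-\log\lambda$. By \eqref{rep} and Proposition \ref{prop:local}, formula \eqref{exact} follows once we identify the constants. The function $h-f_0$ is bounded, and the total masses of $m_zK_t$ and $\widehat m_y\hK_t$ tend to $0$ by Lemma \ref{lem:int}. Thus $m_zK_th\to m_z(H)$ and $\widehat m_y\hK_th\to\widehat m_y(\hH)$. By Lemma \ref{lem:dual}(iii), the second limit says that $\hV(\lambda)=\widehat m_y(\hH)$.

By \eqref{rep}, if $W$ starts from the law $\nu_z$, then $W_t$ has the law of $\log(Z_t/\mathbf e)$. Hence, with $\widetilde h(x)=\EE[\mathbf e^{-\gamma}h(x-\log\mathbf e)]$,
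\[
m_zK_th=e^{-\Phi(\gamma)t}\EE_z\big[Z_t^\gamma\widetilde h(\log Z_t)\big],\qquad m_zK_t(\RR)=\Gamma(1-\gamma)e^{-\Phi(\gamma)t}\EE_z[Z_t^\gamma]\to0.
\]
The function $\widetilde h$ is non-decreasing, and $\widetilde h\sim\Gamma(1-\gamma)h$ at $\infty$ by regular variation and dominated convergence. So $V(z)$ exists and equals $m_z(H)/\Gamma(1-\gamma)$. This proves \eqref{exact}.

Consequently $\EE_z[e^{-\lambda Z_t}\,|\,Z_t>0]\to1-\hV(\lambda)/\hV(\infty)$. In particular $\hV$ is concave and non-decreasing, hence continuous, on $(0,\infty)$. For finite $\lambda$ we have $\hV(\lambda)=\lambda^\gamma\hH(-\log\lambda)$, which tends to $0$ as $\lambda\to0$. So the conditional laws converge to a probability measure. Moreover, $\hV(\lambda)=e^{-\Phi(\gamma)}\EE[\hV(u_1(\lambda))]$ for $\lambda\in(0,\infty]$, and $u_1(\infty)<\infty$ almost surely. By monotone convergence $\hV(\lambda)\uparrow\hV(\infty)$, so the limit has no atom at $0$.
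\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}

\begin{lemma}\label{lem:crit}
For admissible $g$, the limit $h'(\infty)$ is finite if and only if $\int_0^\infty yg(y)\dd y<\infty$. In that case $y^2g(y)\to0$. For the function \eqref{defg}, this integral condition is equivalent to \eqref{xlog}.
\end{lemma}

\begin{proof}
By convexity, $y\le h(y)\le yh'(y)$. Hence $(\log h')'\le2\gamma\sigma^{-2}yg\le h''$, which proves the first claim. The second follows from $\frac38y^2g(y)\le\int_{y/2}^yxg(x)\dd x$. For the third, write
\begin{equation}\label{gmu}
g(y)=\varrho^2e^{-y}+\int x\,\omega(xe^{-y})\mu(\dd x),\qquad\omega(u)=\frac{e^{-u}-1+u}u.
\end{equation}
The function $\omega$ increases from $0$ to $1$ and is comparable to $u\wedge1$. So $\int_0^\infty y\,\omega(xe^{-y})\dd y$ is comparable to $x$ for $x\le1$, and to $1+\log^2x$ for $x>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
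Suppose that \eqref{xlog} holds. By Lemma \ref{lem:crit}, Theorem \ref{thm:exact} applies with $c=0$, $\alpha=1$, $c_1=\sqrt{2/\pi}$ and $h(y)\sim h'(\infty)y$. Since the total masses in the previous proof tend to $0$, we may replace $h(y)$ by $h'(\infty)y^+$ in the definitions of $V$ and $\hV$. The factors $h'(\infty)$ cancel in \eqref{exact}, and we obtain the stated value of $\mathfrak B(z)\in(0,\infty)$.

Suppose now that \eqref{xlog} fails, so that $\int_0^\infty yg=\infty$. For $y\ge1$ put
\[
g_1(y)=\min\{g(y),g(1)y^{-2}\},\qquad g_2(y)=\frac{g_1(y)}{1+\int_1^yxg_1(x)\dd x},
\]
and let $g_1=g_2=g$ on $(-\infty,1]$. If $\int_1^\infty yg_1$ were finite, we would have $y^2g_1(y)\to0$. Then $g_1=g$ near $\infty$, a contradiction. So $g_2\le g$ is admissible, $y^2g_2(y)\to0$, and
\[
\int_1^\infty yg_2(y)\dd y=\log\Big(1+\int_1^\infty yg_1(y)\dd y\Big)=\infty.
\]
By Lemma \ref{lem:crit}, the solution $h_2$ of \eqref{defh} for $g_2$ satisfies $h_2(y)/y\to\infty$. Replacing $g$ by $g_2$ increases $p_t$. Therefore \eqref{rep} and Proposition \ref{prop:local} for $g_2$ give
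\[
\PP_z(Z_t>0)=O\Big(\frac{e^{\Phi(\gamma)t}}{\sigma_th_2(\sigma_t)^2}\Big)=o\big(t^{-3/2}e^{\Phi(\gamma)t}\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}\label{sec:all}

Let $g$ be given by \eqref{defg}. The proof shows that $W$ survives by climbing to a level $L$, staying there for a while, and coming back.

Put $\Lambda(y,\theta)=\theta g(y)-\Phi(\theta)$. Fix $0<\theta_0<\gamma<\theta_1<\vartheta$, and $\delta_0>0$ such that $-\Phi(\theta_i)<r_0-2\delta_0$ for $i=0,1$. Note that $r_0-2\delta_0>0$. Since $\PP(\xi_1>0)>0$, there is $b\in(0,1)$ with
\[
\PP\Big(\xi_1>2b,\ \inf_{s\le1}\xi_s>-1/b\Big)\ge b.
\]
Replacing $g$ by $g(y_0+\cdot)$ replaces $z$ by $ze^{-y_0}$ on the right side of \eqref{rep}, and changes $J$ by at most $y_0$. Taking $y_0$ large, we may thus assume that
\[
\Lambda(0,\theta_i)<r_0-2\delta_0\quad(i=0,1),\qquad g(-b-1/b)\le b.
\]
On the event above and for $x\ge0$, the process $W^x$ then stays above $-b-1/b$ up to time $1$, and $W_1^x>x+b$. By \eqref{CK},
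\begin{equation}\label{climb}
p_n(x,x+nb)\ge b^n,\qquad x\ge0,\ n\ge1.
\end{equation}

For $y\ge0$, the strictly concave function $\Lambda(y,\cdot)$ attains its maximum $\bar r(y)$ at a point $\theta_*(y)\in(\theta_0,\theta_1)$. The function $\bar r$ is continuous and decreases strictly to $r_0$. For $r_0-2\delta_0\le r\le\bar r(y)$, let $\theta_-(y,r)\le\theta_+(y,r)$ be the roots of $\Lambda(y,\theta)=r$. They lie in $(\theta_0,\theta_1)$. The root $\theta_+$ decreases in each variable, and $\theta_-$ increases in each variable. With $q_\pm=|\Phi'(\theta_\pm)-g(y)|$, implicit differentiation gives, for $r<\bar r(y)$,
\begin{equation}\label{der}
\partial_r\theta_\pm=\mp1/q_\pm,\qquad\partial_r(q_\pm^2)=-2\Phi''(\theta_\pm).
\end{equation}
The $q_\pm$ are bounded, and $\Phi''$ lies between two positive constants on $[\theta_0,\theta_1]$.

For $L>0$ and $r_0-2\delta_0\le r\le\bar r(L)$, define
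\[
G_\pm^r(x)=\int_0^x\theta_\pm(y^+\wedge L,r)\,\dd y,\qquad x\in\RR.
\]
Both functions are increasing and $C^1$. The function $G_+^r$ is concave and $G_-^r$ is convex. Moreover,
\begin{equation}\label{area}
G_+^r(L)-G_-^r(L)=\cA(r)\qquad\text{when }r=\bar r(L).
\end{equation}
Let $g_L(y)=g(y\wedge L)\ge g(y)$, and let $p^L\le p$ be the corresponding kernel.

\begin{lemma}\label{lem:mart}
Let $W$ and $\hW$ solve \eqref{flows} for $g_L$, starting from $x$, and let $T$ be a bounded stopping time. Then
\begin{equation}\label{super}
\EE\big[e^{rT+G_+^r(W_T)}\big]\le e^{G_+^r(x)},\qquad\EE\big[e^{rT-G_-^r(\hW_T)}\big]\le e^{-G_-^r(x)}.
\end{equation}
If $W$, respectively $\hW$, is positive on $[0,T)$, then
\begin{equation}\label{sub}
\EE\big[e^{rT+G_-^r(W_T)}\big]\ge e^{G_-^r(x)},\qquad\text{respectively}\qquad\EE\big[e^{rT-G_+^r(\hW_T)}\big]\ge e^{-G_+^r(x)}.
\end{equation}
Finally, for either choice of sign and all $s\ge0$ and $w,y\in\RR$,
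\begin{equation}\label{chernoff}
p_s^L(w,y)\le\exp\big\{-rs+G_\pm^r(w)-G_\pm^r(y)\big\}.
\end{equation}
\end{lemma}

\begin{proof}
For a predictable process $\Theta$ with values in $[0,\vartheta]$, It\^o's formula shows that
\[
\mathcal E_t(\Theta)=\exp\Big\{\int_0^t\Theta_s\dd\xi_s-\int_0^t\Phi(\Theta_s)\dd s\Big\}
\]
is a positive local martingale. If $\Theta\le\theta_1$ it is a martingale, because $\mathcal E_t(\Theta)^k\le e^{Ct}\mathcal E_t(k\Theta)$ with $k=\vartheta/\theta_1>1$.

For a convex $C^1$ function $F$ and a semimartingale $X$, we have $F(X_t)\ge F(X_0)+\int_0^tF'(X_{s-})\dd X_s$, see \cite[Section IV.7]{Pr}. The inequality is reversed for concave $F$. Apply this to $(F,X)=(G^r_\pm,W)$ and $(F,X)=(-G_\pm^r,\hW)$, and put $\Theta_s=|F'(X_{s-})|$. In all four cases,
\[
\int_0^tF'(X_{s-})\dd X_s=\int_0^t\Theta_s\dd\xi_s-\int_0^t\Theta_sg_L(X_{s-})\dd s.
\]
By the definition of $\theta_\pm$, we have $\Theta_sg_L(X_{s-})\ge\Phi(\Theta_s)+r$, with equality if $X_{s-}\ge0$.

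So $e^{rT+F(X_T)}\le e^{F(x)}\mathcal E_T(\Theta)$ in the two concave cases. This remains true after the explosion of $W$, when the left side vanishes. In the two convex cases the reverse inequality holds, provided that $X$ is positive on $[0,T)$. Taking expectations proves \eqref{super} and \eqref{sub}. The bound \eqref{chernoff} follows from \eqref{super}, Markov's inequality and Lemma \ref{lem:dual}(i).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:all}]
Let $w\ge0\ge y>-\infty$ and $t\ge1$. For integers $n\ge0$, let
\[
E_n=\Big\{W_t^w>y,\ n\le\sup_{s\le t}W_s^w<n+1\Big\}.
\]
Put $L=n+1$ and $r=\bar r(L)$. The event $E_n$ is unchanged if we replace $g$ by $g_L$, and we do so. Let $T$ be the first time at which $W^w>L-2$. On $E_n$ we have $T\le t$ and $W^w_T<L$. The strong Markov property, \eqref{chernoff}, \eqref{super} and \eqref{area} give
\begin{align*}
\PP(E_n)&\le\EE\big[p_{t-T}^L(L,y);T\le t\big]\le e^{-rt+G_-^r(L)-G_-^r(y)}\,\EE\big[e^{rT};T\le t\big]\\
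&\le e^{-rt+G_-^r(L)-G_-^r(y)+G_+^r(w)-G_+^r(L-2)}\le e^{2+\vartheta(w-y)}e^{-J(t)}.
\end{align*}
Since $W^w\le w+\xi$ and $e^{\gamma\xi}$ is a supermartingale, the union of the $E_n$ with $n\ge\bar r(0)t/\gamma$ has probability at most $e^{\gamma w-\bar r(0)t}\le e^{\gamma w-J(t)}$. By monotonicity we conclude that, for all real $w$ and $y$,
\[
p_t(w,y)\le Ct\,(1+e^{\vartheta w})(1+e^{-\vartheta y})e^{-J(t)}.
\]
By \eqref{rep}, \eqref{CK} and Lemma \ref{lem:dual}(ii),
\[
\PP_z(Z_{t+1}>0)=\int\EE\big[p_t(w,\hW_1^{-\infty})\big]\nu_z(\dd w)\le Ct\,e^{-J(t)}.
\]
Finally $J(t+1)\le J(t)+\bar r(0)$, because $\cA$ vanishes on $[\bar r(0),\infty)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:all}]
Let $t$ be large. We use a constant $N\ge2$, which is fixed at the end of Step 2. Until then, no other constant depends on $N$.

\smallskip\noindent\emph{Step 1: choice of the parameters.}
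Choose $r_1>r_0$ with $r_1t+\cA(r_1)\le J(t)+1$. Let $r^*$ minimise the continuous function $rt+\cA(r)$ on $[r_1,\infty)$. Since $J(t)=r_0t+o(t)$, we have $r^*<\bar r(0)$. So $r^*=\bar r(L)$ for some $L>0$. For $r\le r^*$ put
\[
\tau_\pm(r)=\int_0^L\frac{\dd y}{q_\pm(y,r)},\qquad\tau=\tau_++\tau_-.
\]
By \eqref{der}, these functions increase, and $\partial_rG_\pm^r(L)=\mp\tau_\pm(r)$ for $r<r^*$.

For $r>r^*$ we have $\cA(r^*)-\cA(r)\le(r-r^*)t$. Dividing by $r-r^*$ and using Fatou's lemma, we get $\tau(r^*)\le t$. By \eqref{der} and the boundedness of $q_\pm$, we also have $q_\pm(y,r^*-\delta_0)\ge(1+1/C)q_\pm(y,r^*)$. Thus $t-\tau(r^*-\delta_0)\ge t/C$. By continuity, there is $\delta\in(0,\delta_0)$ such that
\begin{equation}\label{delta}
\delta\,\big(t-\tau(r)\big)=N^2\log t,\qquad\text{where }r:=r^*-\delta.
\end{equation}
We keep this value of $r$ from now on. Put $\eta=\delta/N$, so that $1/t\le\eta\le\delta/2$.

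We have $\tau_\pm'=\int_0^L\Phi''(\theta_\pm)q_\pm^{-3}\dd y$. So $\tau'(s)\le C\tau'(s')$ whenever $s\le s'<r^*$. Integrating over $s'\in(r^*-\delta/2,r^*)$ gives $\delta\tau'(s)\le C(t-\tau(r))$ for $|s-r|\le\eta$. By \eqref{delta}, this means that $\eta^2\tau'(s)\le C\log t$. Taylor's formula now gives
\begin{equation}\label{taylor}
\big|G_\pm^{r+\epsilon}(L)-G_\pm^r(L)\pm\epsilon\tau_\pm(r)\big|\le C\log t,\qquad\epsilon\in\{-\eta,\eta\}.
\end{equation}

\smallskip\noindent\emph{Step 2: the ascent and the descent.}
For integers $k\ge0$ and $j\ge1$, let
\[
A_+(k,j)=e^{rk+G_+^r(L)-\vartheta j}\,p_k^L(j,L),\qquad A_-(k)=e^{rk-G_-^r(L)}\,p_k^L(L,0).
\]
We first show that
\begin{equation}\label{mass}
\sum_{k,j}A_+(k,j)\ge1/C,\qquad\sum_kA_-(k)\ge1/C.
\end{equation}
Start $W$ and $\hW$ from $L$, with drift $g_L$, and let $T$ and $\widehat T$ be their entrance times in $(-\infty,0]$. Apply \eqref{sub} at the times $T\wedge n$ and $\widehat T\wedge n$. On $[0,\infty)$ we have $G_-^r\le G_+^{r^*}$ and $G_+^r\ge G_-^{r^*}$. So, by \eqref{super} with parameter $r^*$, the events $\{T>n\}$ and $\{\widehat T>n\}$ contribute $O(e^{-\delta n})$ as $n\to\infty$, with $t$ fixed. Hence
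\[
\EE\big[e^{rT};T<\infty\big]\ge e^{G_-^r(L)},\qquad\EE\big[e^{r\widehat T-\vartheta\hW_{\widehat T}};\widehat T<\infty\big]\ge e^{-G_+^r(L)}.
\]
Now $\PP(k<T\le k+1)\le p_k^L(L,0)$, which gives the bound for $A_-$. On $\{k<\widehat T\le k+1\}$ we have $\hW_k>0$ and $\hW_{\widehat T}\ge\hW_k-\sup_{u\le1}(\xi_{k+u}-\xi_k)$. By independence and Lemma \ref{lem:dual}(i),
\[
\EE\big[e^{-\vartheta\hW_{\widehat T}};k<\widehat T\le k+1\big]\le C\,\EE\big[e^{-\vartheta\hW_k};\hW_k>0\big]\le C\sum_{j\ge1}e^{-\vartheta j}p_k^L(j,L).
\]
This proves \eqref{mass}.

On the other hand, \eqref{chernoff} with parameters $r\pm\eta$ and \eqref{taylor} give
\[
A_+(k,j)\le t^Ce^{-\eta|k-\tau_+(r)|-(\vartheta-\theta_1)j},\qquad A_-(k)\le t^Ce^{-\eta|k-\tau_-(r)|}.
\]
Recall that $\eta\ge1/t$. So there is a constant $C_3\ge1$ such that the terms with $\eta|k-\tau_\pm(r)|>C_3\log t$ or $j>C_3\log t$ contribute $o(1)$ to the sums in \eqref{mass}. There are $O(t\log^2t)$ other terms. Hence we can find $k_+$, $k_-$ and $j\le C_3\log t$ such that
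\begin{equation}\label{updown}
p_{k_+}^L(j,L)\ge t^{-2}e^{-rk_+-G_+^r(L)},\qquad p_{k_-}^L(L,0)\ge t^{-2}e^{-rk_-+G_-^r(L)},
\end{equation}
and, by \eqref{delta},
\[
|k_\pm-\tau_\pm(r)|\le\frac{C_3\log t}\eta=\frac{C_3}N\big(t-\tau(r)\big).
\]
We fix $N=2C_3$. Then $0\le t-k_+-k_-\le2(t-\tau(r))$.

\smallskip\noindent\emph{Step 3: the stay above $L$.}
Let $\theta=\theta_*(L)$ and $\xi'_s=\xi_s-g(L)s$. Under $\PP^{(\theta)}$ the process $\xi'$ is centred, and $\dd\PP=e^{-\theta\xi_n'-r^*n}\dd\PP^{(\theta)}$ up to time $n$. Uniformly in $L$, the variance of $\xi'_1$ is bounded below, and $\sup_{u\le1}|\xi'_u|$ has a bounded exponential moment. By the Berry--Esseen theorem, there are constants $C_4$ and $n_0\in\mathbb N$ such that
\[
\PP^{(\theta)}(0\le\xi_n'\le C_4)\ge2n^{-1/2},\qquad n\ge n_0.
\]
Take $n=\lceil t-k_+-k_-\rceil+n_0$, and $D=C\log t$ with $C$ large. Then the event
\[
E=\Big\{0\le\xi_n'\le C_4,\ \ \max_{0\le k<n}\sup_{u\le1}|\xi'_{k+u}-\xi_k'|<D\Big\}
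\]
has $\PP^{(\theta)}$-probability at least $n^{-1/2}$.

The event $E$ is invariant under cyclic permutations of the $n$ unit pieces of the path. On $E$, the permutation which starts at a minimum of $(\xi_k')_{0\le k<n}$ makes the path non-negative at all integer times. Therefore
\[
\PP^{(\theta)}\big(E,\ \xi_k'\ge0\text{ for }k=1,\dots,n\big)\ge n^{-3/2}.
\]
On this event $L+D+\xi'$ stays above $L$, so it solves the first equation in \eqref{flows} for $g_L$. Thus
\begin{equation}\label{stay}
p_n^L(L+D,L)\ge e^{-C_4}n^{-3/2}e^{-r^*n}.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
We use \eqref{CK} along the levels $0\to j\to L\to L+D\to L\to0$. By \eqref{climb}, the first and third moves have probability at least $t^{-C}$. The other three are bounded below by \eqref{updown} and \eqref{stay}, since $p\ge p^L$. The total duration $t'$ is at least $t$. By \eqref{delta},
\[
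r(k_++k_-)+r^*n=rt+\delta n+O(1)\le rt+C\log t.
\]
It follows that
\[
p_{t'}(0,0)\ge t^{-C}\exp\big\{-rt-G_+^r(L)+G_-^r(L)\big\}.
\]
The function $s\mapsto st+G_+^s(L)-G_-^s(L)$ has derivative $t-\tau(s)\ge0$ on $(r,r^*)$. By \eqref{area}, its value at $r^*$ is at most $J(t)+1$. Finally, by \eqref{rep},
\[
\PP_z(Z_t>0)\ge\nu_z([0,\infty))\,p_{t'}(0,0)\ge t^{-C}e^{-J(t)}.\qedhere
\]
\end{proof}

\subsection{The case of logarithmic tails}

We prove Corollary \ref{cor}. Let $M(y)=\int_{(e^y,\infty)}x\,\mu(\dd x)\sim cy^{-a}$. For $\epsilon\in(0,1)$ and $y>0$, formula \eqref{gmu} gives
\[
\omega(e^{\epsilon y})\,M((1+\epsilon)y)\le g(y)\le M((1-\epsilon)y)+Ce^{-\epsilon y}.
\]
Hence $g(y)\sim cy^{-a}$. Part (i) follows from Lemma \ref{lem:crit} and Theorem \ref{thm:iff}, and part (ii) from Theorem \ref{thm:exact}.

Let $a<2$ and use the notation of Section \ref{sec:all}. As $y\to\infty$, we have $\bar r(y)-r_0\sim\gamma g(y)$, and $\theta_\pm(y,r)\to\gamma$ uniformly in $r\in(r_0,\bar r(y))$. Taylor's formula at $\theta_*(y)$ gives, with the same uniformity,
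\[
\theta_+(y,r)-\theta_-(y,r)\sim\frac2\sigma\sqrt{2(\bar r(y)-r)}.
\]
Put $\beta=1/a-1/2>0$. Bound $\bar r(y)-r_0$ between $(1\pm\epsilon)\gamma cy^{-a}$ for large $y$. This shows that, as $x\downarrow0$,
\[
\cA(r_0+x)\sim\frac{2\sqrt2}\sigma\int_0^\infty\sqrt{(\gamma cy^{-a}-x)^+}\,\dd y=D_ax^{-\beta},\qquad D_a=\frac{\sqrt{2\pi}\,(\gamma c)^{1/a}\,\Gamma(\beta)}{\sigma\,\Gamma(1/a)}.
\]
Therefore
\[
J(t)-r_0t\sim\inf_{x>0}\{xt+D_ax^{-\beta}\}=\Big(1+\frac1\beta\Big)(\beta D_a)^{\frac1{1+\beta}}\,t^{\frac\beta{1+\beta}}.
\]
Since $\beta/(1+\beta)=(2-a)/(2+a)$ and $\beta\Gamma(\beta)=\Gamma(1/a+1/2)$, part (iii) follows from Theorem \ref{thm:all}.\qed

\end{document}
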